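# Hyperbolic Magnetic Billiards with Flat and Nearly Flat Walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutkin's criterion for hyperbolicity of a billiard in a constant magnetic field requires every wall to be at least as curved as the trajectory of the particle. We show that hyperbolicity does not need this restriction. We construct bounded polygons whose magnetic billiards have a positive Lyapunov exponent almost everywhere, and we bound their entropy from below.

On the plane, and in strong fields on the sphere and the hyperbolic plane, we also obtain open sets of hyperbolic tables whose curvature is arbitrarily small compared with the field. This answers a question of B. Gutkin.

## 1. Introduction and the Statement of Main Results

Let $M(r,\beta)$ be the plane, the sphere or the hyperbolic plane, with Gaussian curvature $r$ and a uniform magnetic field $\beta>0$. A charged particle travels at unit speed along curves of geodesic curvature $\beta$ and is reflected specularly by the walls of a table $Q$. The collisions form the phase space $V$, with arclength $l$ and angle $\theta\in(0,\pi)$ as coordinates. The billiard map $\phi$ preserves the measure $d\mu=\sin\theta\,dl\,d\theta/(2|\partial Q|)$.

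The billiard is *hyperbolic* if its Lyapunov exponent $\lambda$ is positive $\mu$-almost everywhere. A trajectory is *regular* if it never meets a vertex and is never tangent to a wall. Almost every trajectory is regular.

These systems were introduced by Robnik and Berry [RB], and Tasnádi [T] found hyperbolic examples in weak fields. Gutkin [G], extending [W2] and [GSG], gave a hyperbolicity criterion on every $M(r,\beta)$. It applies only if the curvature $\kappa$ of all the walls satisfies

$$|\kappa|\ge\beta. \tag{1}$$

He expected stable periodic orbits to survive in stronger fields, even in tables with corners, and asked whether (1) can be relaxed for generic tables [G, Section 6].

Berglund and Kunz [BK] proved that sufficiently smooth convex tables have invariant curves in every field. For the square they gave evidence, but no proof, of complete chaos at special values of $\beta$. Later work on strong fields, such as [BMS], concerns non-integrability. We know of no earlier proof of hyperbolicity for a table violating (1).

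The reason for (1) is simple. A reflection changes the curvature of a beam by $2(\kappa-\beta\cos\theta)/\sin\theta$. If $|\kappa|<\beta$, this quantity takes all real values, so the same wall focuses some beams and disperses others. We therefore study whole passages between two parallel walls instead of single flights. If the walls are close enough, the net effect of a passage is a shear that never degenerates.

The tables are built as follows. Take a simple closed polygonal line with $N$ sides and unit directions $e_1,\dots,e_N$. Between sides $j$ and $j+1$ it turns, to the left or to the right, by an angle $\alpha_j>0$. Thicken side $j$ to the closed trapezoid $Q_j$ bounded by the two parallels at distance $w/2$ and by the angle bisectors at its ends. If the trapezoids meet only along their common legs, we call $Q=\bigcup Q_j$ a *polygonal ring* and the $Q_j$ its *channels*.

The *core* of a channel is the rectangle in which its two walls face each other. Let $L$ be the length of the shortest core, and put

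$$\tau=\min_j\,(\beta w-\alpha_j)\sin^2\alpha_j .$$

**Main Theorem.** *(A) If a polygonal ring satisfies*

$$\beta w\le \tfrac12,\qquad \beta L\tau>20, \tag{2}$$

*then its magnetic billiard is hyperbolic, and its metric entropy satisfies*

$$h(\phi)=\int_V\lambda\,d\mu\ \ge\ \frac{Nw}{|\partial Q|}\,\log\frac{\beta L\tau}{20}. \tag{3}$$

*(B) For every $\varepsilon>0$ there is $\delta>0$ with the following property. On each $M(r,\beta)$ with $|r|<\delta\beta^2$ there is a nonempty set of compact hyperbolic tables, open in the $C^5$ topology on the walls, with $|\kappa|<\varepsilon\beta$ on every wall. All regular periodic orbits of these tables are hyperbolic.*

Without a field every polygonal billiard has zero entropy [BKM], so in (A) the chaos is created by the field. Part (B) answers Gutkin's question: condition (1) can fail on all walls, by any factor, throughout an open set of hyperbolic tables.

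Several ingredients come from earlier work. Describing the motion by the centres of Larmor circles is standard, see [K], [BM]. Composing strong shears in different directions is the mechanism of linked twist maps [BE]. The closest billiards are the non-magnetic track billiards of Bunimovich and Del Magno [BD], in which the twist of integrable circular guides gives hyperbolicity. The use of near-integrability for orbits close to a wall goes back to Donnay [D], and the cone method is Wojtkowski's [W1], [W2].

Section 2 sets up the linearized dynamics. Section 3 classifies the passages through a channel. Section 4 proves the Main Theorem, and Section 5 gives examples. The perturbation analysis needed for (B) is in the Appendix.

## 2. Geometric Optics

We rescale so that $\beta=1$ and let the particle turn to the left. On a fixed disc in $\mathbb C$ we represent $M(r,1)$, for small $|r|$, by the metric $|dz|/(1+r|z|^2/4)$. Let $q$ be the position of the particle and let the unit complex number $v$ be its direction. We call $c=q+iv$ the *centre*. For $r=0$ it is the centre of the Larmor circle.

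A variation of a trajectory is described by its normal component $J$, which satisfies $\ddot J+(1+r)J=0$. This is the linear form of [G, eq. (8)]. We encode the variation by the vector

$$u=(-\dot J+iJ)\,v .$$

For $r=0$ this is the variation of $c$. For a unit vector $e$, let $T_e(\sigma)$ be the shear with matrix $\begin{pmatrix}1&\sigma\\0&1\end{pmatrix}$ in the basis $(e,ie)$. Note that $T_{-e}=T_e$. A positive shear turns directions clockwise, and a negative shear turns them counterclockwise.

**a) Free flight.** We have $\dot q=(1+O(r))v$ and $\dot v=i(1+O(r))v$. Hence

$$\dot c=O(r),\qquad \dot u=O(r)\,|u| . \tag{4}$$

In the plane both $c$ and $u$ are constant during a flight.

**b) Reflection.** Let $t$ be the unit tangent of the wall, with $Q$ on its left. Thus $\kappa<0$ on dispersing walls. The directions before and after the collision are $v^\mp=e^{\mp i\theta}t$. Both centres lie at signed distance $\cos\theta$ from the tangent line, and

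$$c^+=c^--2\sin\theta\;t. \tag{5}$$

A variation with tangential component $J_\parallel$ turns the velocity by $\dot J+J_\parallel$. For a variation $(\delta l,\delta\theta)$ of the collision this gives

$$J^\pm=\mp\sin\theta\,\delta l,\qquad \dot J^\pm=(\kappa-\cos\theta)\delta l\pm\delta\theta,$$

and therefore

$$u^\pm=\big[\delta l-e^{\pm i\theta}(\kappa\,\delta l\pm\delta\theta)\big]\,t. \tag{6}$$

If $u^-=(X,Y)$ in the basis $(t,it)$, then

$$\delta l=X+Y\cot\theta,\qquad \delta\theta=\kappa\,\delta l-Y/\sin\theta . \tag{7}$$

It follows that $u^+=Ru^-$, where in the same basis

$$R=\begin{pmatrix}1-2\kappa\cos\theta&2\cot\theta\,(1-\kappa\cos\theta)\\-2\kappa\sin\theta&1-2\kappa\cos\theta\end{pmatrix}
=T_{v^+}\Big(\frac{2\kappa}{\sin\theta}\Big)\,T_t(2\cot\theta). \tag{8}$$

In particular, a flat wall acts by the shear $T_t(2\cot\theta)$.

Since $\log\sin\theta$ is $\mu$-integrable, so is $\log\|R\|$. For the same reason, the change of variables (6), (7) does not affect $\lambda$. From now on all derivatives act on $u$.

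## 3. Passages through a Channel

Fix a ring satisfying (2), with $\beta=1$. Then

$$0<\alpha_j<w\le\tfrac12,\qquad \tau<\tfrac18,\qquad L>160 .$$

A *passage* is a maximal sequence of consecutive collisions with the walls of one channel. Its *derivative* takes $u$ just before the first collision to $u$ just after the last one. A flight has diameter at most 2, so it visits at most two channels, and these are adjacent.

No unit circle fits in $Q$. Otherwise one of the two channels would contain a semicircle, whose width is at least 1 in every direction. Thus every trajectory hits the walls.

### 3.1 The infinite strip

Consider first the billiard in the strip $0\le y\le w$ containing $Q_j$, with the $x$-axis along $e_j$. By (5), the height $b$ of the centre is conserved. The horizontal velocity at height $y$ is $b-y$. The abscissas of successive collisions form an arithmetic progression, whose step we call $g$. There are two regimes.

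*Alternating trajectories* have $w-1<b<1$. They hit the two lines in turn, at angles given by $\cos\theta_0=b$ and $\cos\theta_1=w-b$. Their step is

$$g=\sin\theta_1-\sin\theta_0,\qquad |g|=w\tan\frac{|\theta_0-\theta_1|}{2}. \tag{9}$$

*Skipping trajectories* have $-1<b\le w-1$ or $1\le b<1+w$. They bounce along one line, with $\cos\theta\le w-1$ and $|g|=2\sin\theta$.

In both regimes $|g|\le2$, and $g=0$ only when $b=w/2$. The arc between two consecutive collisions of a strip trajectory is called a *link*. By (8), finitely many consecutive collisions have the derivative $T_{e_j}(\Sigma)$, where $\Sigma=\sum 2\cot\theta$.

**Proposition 1.** *Let $g\ne0$. If a finite sequence of consecutive collisions of a strip trajectory contains all its collisions in an open $x$-interval of length $L$, then $|\Sigma|\ge L/2$.*

*Proof.* The number $n$ of collisions satisfies $(n+1)|g|\ge L$. For a skipping trajectory $|\cos\theta|\ge\frac12$, so

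$$|\Sigma|=n|g|\,\frac{|\cos\theta|}{\sin^2\theta}\ge\tfrac23(L-2)\ge \frac L2 .$$

For an alternating trajectory $\cos\theta_0+\cos\theta_1>0$, so $\theta_0$ and $\theta_1$ are two angles of a triangle. The triangle inequality gives $\sin(\theta_0+\theta_1)\ge|g|$, that is,

$$\cot\theta_0+\cot\theta_1\ge\frac{|g|}{\sin\theta_0\sin\theta_1}.$$

Group the collisions in pairs, leaving at most one over. Since $|g|<1$,

$$\Sigma\ge\frac{(n-1)|g|-2}{\sin\theta_0\sin\theta_1}\ge L-4\ge\frac L2. \qquad\square$$

### 3.2 The bends

At an end of $Q_j$ with turning angle $\alpha$, reflect the coordinates if necessary so that the walls of $Q_j$ are

$$\{y=0,\ x\ge-a\}\ \ (\textit{outer}),\qquad \{y=w,\ x\ge0\}\ \ (\textit{inner}),\qquad a=w\tan\frac\alpha2 .$$

The core starts at $x=0$. Put

$$d=(x+a)\sin\alpha+y\cos\alpha,\qquad m=x\cos\tfrac\alpha2-(y-w)\sin\tfrac\alpha2 .$$

The neighbouring channel lies in $\{0\le d\le w,\ m\le0\}$. Its outer wall is $\{d=0,\ y\ge0\}$ and its inner wall is $\{d=w,\ y\ge w\}$. The next lemma concerns unoriented arcs, so it applies in both directions of time.

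**Lemma 1.** *(a) An arc of a unit circle in $Q$ with both ends on walls of $Q_j$ lies in the strip $0\le y\le w$.*

*(b) A link with both ends on walls of $Q_j$ can meet a wall of another channel only at an end that is a vertex. In that case the other wall lies outside the closed angle formed by the link and the wall of $Q_j$.*

*(c) Suppose that a link of an alternating trajectory has an end $(x_0,0)$ with*

$$x_0\ge-a,\qquad x_0+|g|\le0 . \tag{10}$$

*Then $w-\alpha<2\cot\theta_k<2/\sqrt3$ for $k=0,1$. Followed from $(x_0,0)$ and prolonged, the link next meets $\partial Q$ on the inner wall of the neighbouring channel, within distance 1 of the vertex $(0,w)$. Along this arc $y$ and $d$ have positive derivatives.*

*Proof.* (a) The arc can leave and re-enter the strip only through $\{y=w,\ x\le0\}$. If it does, it contains the whole cap of its circle above $y=w$, and this cap lies in $0\le d\le w$. The cap is therefore less than a semicircle, and the centre $(x_c,b)$ satisfies $x_c\le0$ and $w-1<b<w$.

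Follow the circle to the left from its top. It stays in $x<0$ until it reaches $y=0$, which happens at

$$x=x_c-\sqrt{1-b^2}<-\sqrt{2w-w^2}<-a .$$

So it leaves $Q$ before meeting a wall of $Q_j$, a contradiction.

(b) Suppose first that $b\notin[-\frac14,w+\frac14]$. The horizontal component of the unit tangent then has modulus greater than $\frac14>\sin\frac\alpha2$. Hence $m$ has nonzero derivative along the link. Both ends have $m\ge0$, while the neighbouring walls have $m\le0$. This gives both assertions.

Otherwise the link joins the two walls, and the horizontal component has modulus at most $\frac34<\cos\alpha$. Starting from the outer end, both $y$ and $d$ have positive derivatives. The function $d$ separates the link and the outer wall of $Q_j$ from the other outer wall. The function $y$ does the same for the inner walls.

(c) By (10), $|g|\le a$, so (9) gives $|\theta_0-\theta_1|\le\alpha$. Since $\cos\theta_0+\cos\theta_1=w$, we get

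$$w-\alpha\le2\cos\theta_k\le w+\alpha<1 .$$

This proves the bounds on $\cot\theta_k$. It also shows that the link makes an angle less than $\pi/6$ with the vertical.

The other end of the link is $(x_1,w)$ with $-2a\le x_1\le0$. At that point

$$0\le w-d\le2a\sin\alpha=2w(1-\cos\alpha)<1-\cos\tfrac\pi6 .$$

Prolong the link by an arc of length $\pi/6$. Since $\alpha<\pi/6$, both $y$ and $d$ have positive derivatives on the whole prolonged link. On the added arc $d$ grows by at least

$$\int_0^{\pi/6}\cos\big(\tfrac\pi3+s\big)\,ds=1-\cos\tfrac\pi6 .$$

So the arc reaches $d=w$ at a point with $y\ge w$, at distance at most $2a+\pi/6<1$ from $(0,w)$. Monotonicity of $y$ and $d$ excludes any earlier contact with a wall. $\square$

### 3.3 Long and short passages

A *string* is a nonempty sequence of consecutive collisions of a strip trajectory, all lying on the walls of $Q_j$. Vertices are allowed, because strings will also arise as limits. A string is *complete* if neither the preceding nor the following collision of the strip trajectory is an interior point of a wall of $Q_j$. By Lemma 1(a,b), every passage of a regular trajectory is a complete string.

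**Proposition 2.** *A finite complete string is of one of two kinds.*

- *Long: $g\neq0$, the string contains all collisions strictly between the two ends of the core, and $|\Sigma|\ge L/2$.*
- *Short: its first and last collisions lie on the outer wall at one bend and satisfy (10), and $\Sigma>w-\alpha$.*

*A short string that avoids the vertices consists of one collision.*

*Proof.* Let $g\ne0$. If some collision lies in the closed core, completeness forces the string to contain all collisions strictly between the ends of the core. Proposition 1 then applies.

Otherwise the string lies in $[-a,0)\times\{0\}$ at one bend. The trajectory cannot be skipping, since the next collision to the right would be interior to the outer wall. So it alternates, and the string is a single collision $(x_0,0)$. The adjacent collision $(x_0+|g|,w)$ is not interior to the inner wall, which gives (10).

Now let $g=0$. All collisions have the same abscissa $x_0$. Since the string is finite and complete, $x_0\in[-a,0]$ at one bend. A collision with the inner wall can occur only at the vertex $(0,w)$. It cannot be first or last, since the adjacent collision $(0,0)$ is interior to the outer wall.

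In both short cases Lemma 1(c) gives the bound on $\Sigma$. $\square$

## 4. The Main Theorem

Put $\eta=\tau/3$. Let $C_j^{\rm out}$ be the cone of directions making an angle at most $\eta$ with the line $\mathbb Re_j$. Let $C_j^{\rm in}$ be the cone of directions making an angle at least $\eta$ with it.

**Definition 1.** *A finite passage through $Q_j$ is strong if its derivative maps $C_j^{\rm in}$ into the interior of $C_j^{\rm out}$.*

**Lemma 2.** *Let the channels $Q_j$ and $Q_k$ meet at a bend of angle $\alpha$.*

*(a) $C_k^{\rm out}$ lies in the interior of $C_j^{\rm in}$.*

*(b) If $\Sigma\ge w-\alpha$, then $T_{e_j}(\Sigma)$ maps $C_k^{\rm out}$ into the interior of $C_k^{\rm in}$.*

*(c) If $|\Sigma|\ge L/2$, then $T_{e_j}(\Sigma)$ maps $C_j^{\rm in}$ into the interior of $C_j^{\rm out}$. It stretches the vectors of $C_j^{\rm in}$ by a factor of at least $L\tau/10$.*

*Proof.* We have $\eta\le\frac16\sin^2\alpha<\alpha/2$, which gives (a).

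Write $u=(X,Y)$ in the basis $(e_j,ie_j)$. The shear translates the projective coordinate $X/Y$ by $\Sigma$. In this coordinate $C_k^{\rm out}$ is an interval of length

$$\cot(\alpha-\eta)-\cot(\alpha+\eta)=\frac{\sin2\eta}{\sin^2\alpha-\sin^2\eta}\le\frac{2\tau/3}{\frac{35}{36}\sin^2\alpha}<w-\alpha .$$

So its translate is disjoint from it, which is (b).

The cone $C_j^{\rm in}$ is given by $|X/Y|\le\cot\eta$, and $\cot\eta<3/\tau<L/4$. This gives the inclusion in (c). On this cone $|Y|\ge|u|\sin\eta$. Since $\sin\eta\ge0.99\,\eta$ and $L\tau>20$,

$$|X+\Sigma Y|\ge\big(\tfrac L2\sin\eta-1\big)|u|\ge\tfrac{L\tau}{10}|u| . \qquad\square$$

**Theorem 1.** *The magnetic billiard in a polygonal ring satisfying (2) is hyperbolic, and (3) holds. Up to a null set, $V$ is a union of at most countably many ergodic components of positive measure.*

*Proof.* An infinite passage has $b=w/2$, so the trajectories containing one form a null set. Consider any other regular trajectory. By Proposition 2, each of its passages is long or short.

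By Lemma 1(c), the collisions just before and just after a short passage lie on the inner wall of the neighbouring channel, near the bend. The passages containing them are therefore long. So two successive long passages are related in one of two ways:

- they are consecutive and lie in adjacent channels;
- they lie in the same channel and are separated by one collision in an adjacent channel.

In the first case Lemma 2(a), and in the second case Lemma 2(b), shows that the cone $C^{\rm out}$ of the earlier passage is carried into the cone $C^{\rm in}$ of the later one. The extra collision in the second case is a shear of size less than $2/\sqrt3$, so it contracts lengths by a factor less than 2.

By Lemma 2(c), a vector that starts in $C^{\rm in}$ therefore grows by a factor of at least $L\tau/20>1$ from each long passage to the next.

In each long passage mark the first collision strictly between the ends of the core. Let $V_*$ be the set of marked collisions, and let $f$ be the Birkhoff frequency of visits to $V_*$. Almost every trajectory visits $V_*$, so $f>0$ almost everywhere. We have shown that

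$$\lambda\ge f\log(L\tau/20).$$

This proves hyperbolicity.

For given $b$, the marked collisions fill an interval of length $|g|$ on each wall that the trajectory hits. Since $d\mu=dl\,db/(2|\partial Q|)$,

$$\int f\,d\mu=\mu(V_*)=\frac{N}{2|\partial Q|}\Big(2\int_{w-1}^1|g|\,db+4\int_{-1}^{w-1}\sqrt{1-b^2}\,db\Big).$$

By (9), the bracket equals $4\int_{-w/2}^{w/2}\sqrt{1-b^2}\,db$, which exceeds $2w$. This is the inequality in (3).

For the remaining assertions we use the theory of Katok and Strelcyn [KS]. It applies to a piecewise smooth area-preserving map under two conditions:

- the $\epsilon$-neighbourhood of the singular set has measure bounded by a constant times a positive power of $\epsilon$;
- the first two derivatives of the map and of its inverse grow at most like a negative power of the distance to the singular set.

It then gives $h=\int\lambda\,d\mu$ and, when $\lambda>0$ almost everywhere, the stated ergodic decomposition.

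In the coordinates $(l,\cos\theta)$ the map $\phi$ is semialgebraic, and so is its one-dimensional singular set. This gives the first condition. The second follows from the Łojasiewicz inequality [BCR, §2.6]. $\square$

We now perturb both the walls and the surface. For $\gamma>0$, let $\mathcal U_\gamma$ be the set of pairs $(r,Q')$ with the following properties.

1. $|r|<\gamma^2$.
2. $Q'\subset M(r,1)$ is obtained by replacing each wall of $Q$ by a graph over its line. The function is defined on the closed unit neighbourhood of the wall in that line and has $C^5$ norm less than $\gamma$. Adjacent graphs are cut off where they cross.
3. Every wall of $Q'$ has geodesic curvature $\kappa<-\gamma^{3/2}$.

These conditions are open, and they imply $\kappa=O(\gamma)$. Here and below, implied constants depend only on $Q$. The legs of $Q'$ are the segments joining the two vertices of each bend. Channels, passages and strong passages are defined as before, with the same cones.

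Let $\psi$ be the counterclockwise angle from $e_j$ to $u$, taken modulo $\pi$, and put $D_j=\{0\le\psi\le\eta/2\}$. The next statement is proved in the Appendix.

**Proposition 3.** *Let $\gamma_n\to0$ and $(r_n,Q'_n)\in\mathcal U_{\gamma_n}$. Let $P_n$ be a passage of a regular trajectory through the $j$-th channel of $Q'_n$. Along a subsequence, one of the following holds.*

*(i) Every $P_n$ is strong.*

*(ii) Every $P_n$ is infinite, and each of its collisions, together with the following flight, maps $D_j$ into its interior.*

*(iii) The $P_n$ converge, collision by collision, to a short string of $Q$. Their derivatives converge to its derivative.*

**Theorem 2.** *Let $Q$ satisfy (2) and let $\gamma$ be small enough. Then $\mathcal U_\gamma$ contains a table for each $|r|<\gamma^2$. Every billiard in $\mathcal U_\gamma$ is hyperbolic, and so are all its regular periodic orbits.*

*Proof.* Join the vertices of $Q$ by circular arcs of Euclidean curvature $-2\gamma^{3/2}$. These graphs have $C^5$ norm $O(\gamma^{3/2})$ and geodesic curvature $-2\gamma^{3/2}+O(\gamma^2)$. This proves the first assertion.

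By Proposition 3, for small $\gamma$ every infinite passage has the property in (ii). We claim that, for small $\gamma$, every finite passage that is not strong has the following three properties.

- It begins and ends on the outer wall, within distance 2 of one bend.
- The collisions just before and just after it lie on the inner wall of the other channel $Q_k$ at this bend, within distance 2 of the bend.
- The derivative from just after the former collision to just before the latter maps $C_k^{\rm out}$ into the interior of $C_k^{\rm in}$.

Suppose not. Then there are counterexamples $P_n$ with $\gamma_n\to0$, and we may assume that (iii) holds. The first property follows for large $n$.

The flights before and after $P_n$ converge to the arcs of Lemma 1(c). Since $y$ and $d$ have positive derivatives on these arcs, the flights move away from both outer walls and cross an inner wall near the vertex. By maximality of $P_n$, that wall belongs to the other channel. This is the second property.

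The third property follows from (4), Proposition 2 and Lemma 2(b). So the $P_n$ are not counterexamples, and the claim holds.

By Poincaré recurrence, almost every trajectory either collides only with the walls of one channel or has only finite passages. The same alternative holds for every regular periodic orbit.

On trajectories of the first type the cone $D_j$ is strictly invariant.

On trajectories of the second type, the first two properties show that both neighbours of a non-strong passage are strong. Attach the cone $C_j^{\rm in}$ to the first collision of each strong passage through $Q_j$. By Definition 1, Lemma 2(a), (4) and the third property, the first return map to these collisions carries each cone into the interior of the next one.

We now apply Wojtkowski's theorem [W1], [W2, Theorem 1]. Consider a cocycle of area-preserving $2\times2$ matrices over a finite measure-preserving system, with integrable logarithm of the norm. The theorem states that if it maps a measurable cone field strictly into itself, then its Lyapunov exponent is positive almost everywhere. The mean return time is finite, so positivity passes from the return map to $\phi$.

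Finally, the monodromy of a regular periodic orbit preserves area and maps a cone into its interior. It is therefore hyperbolic. $\square$

Theorem 1 is part (A) of the Main Theorem. For part (B), fix a ring satisfying (2), such as the one in Section 5.1. Take $\gamma$ so small that Theorem 2 holds and $|\kappa|<\varepsilon$ on $\mathcal U_\gamma$. Then put $\delta=\gamma^2$ and undo the rescaling.

## 5. Applications and Examples

### 5.1 Polygonal tables

*Regular rings.* Let $Q$ be the region between two concentric regular $N$-gons whose sides are parallel and at distance $w$. Then $\alpha_j=2\pi/N$, and $L$ is the side of the inner polygon. For every $N\ge13$ and $2\pi/N<\beta w\le\frac12$, condition (2) holds once $L$ is large enough.

A fixed table is hyperbolic for a whole interval of fields. Take, for example, $N=20$ and $L=7000\,w$. If $0.4\le\beta w\le0.5$, then $\tau>0.008$ and $\beta L\ge2800$, so (2) holds.

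*Rings along a given curve.* Any smooth Jordan curve can be approximated by a simple closed polygonal line with all turning angles in $(0,\frac12)$. Thicken this line to width $w=1/(2\beta)$. Then $\tau>0$ does not depend on $\beta$, while $\beta L\to\infty$ as $\beta\to\infty$. So any given neighbourhood of the curve contains a hyperbolic polygon for every sufficiently strong field.

### 5.2 Tables with curved walls

In the conformal model of Section 2, Euclidean circles have constant geodesic curvature. The tables constructed at the start of the proof of Theorem 2 are thus elementary in the sense of [G]. They give hyperbolic elementary tables with $|\kappa|<\varepsilon\beta$ on the plane for every $\beta>0$. They do so on a given sphere or hyperbolic plane for every sufficiently large $\beta$. Their vertices and curvatures can be varied independently in a small range, so no symmetry or parallelism is needed.

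## 6. Conclusions

Hyperbolicity of a magnetic billiard does not require the walls to be curved on the scale of the Larmor radius, or to be curved at all. Two geometric conditions take the place of (1). The bound on $\beta w$ keeps the twist of a channel away from zero. The inequality $\alpha_j<\beta w$ ensures that a particle turned back at a bend receives a shear of definite sign and size. Long channels then give invariant cones, and these persist when the walls are made slightly dispersing.

We have not proved ergodicity, and the constants in (2) have not been optimized. Our tables are doubly connected, and we do not know whether a simply connected polygon can be hyperbolic. On curved surfaces we have treated only strong fields. In particular, we do not address whether (1) can be relaxed when $r+\beta^2\le0$.

## 7. Appendix

We prove Proposition 3. We drop the index $n$ and pass to subsequences freely.

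Since no unit circle fits in $Q$, flights last less than $2\pi$ for small $\gamma$. By (4), a flight therefore acts on $u$ as $I+O(\gamma^2)$. By (4) and (5), the height $b$ of the centre changes by $O(\gamma)$ from one collision of $P$ to the next.

Choose a collision of $P$, and let its value of $b$ converge to $b_*\in[-1,1+w]$. Rotating the coordinates by $\pi$ if necessary, we assume $b_*\le w/2$. There are four cases.

**Case 1: $b_*\notin\{-1,\ w-1,\ w/2\}$.** The limiting strip trajectory has no tangencies, and $g\ne0$.

A flight joining the chosen collision to an adjacent collision of $P$ converges to an arc in $Q$ with both ends on walls of $Q_j$. This arc is nondegenerate, because the collision is transversal. By Lemma 1(a), it is a link. We repeat this argument in both directions of time. Since $g\neq0$, it ends after boundedly many steps. So $P$ converges to a finite string, and by (8) the derivatives converge as well.

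The limiting string is complete. Indeed, suppose that an adjacent collision were interior to a wall of $Q_j$. By Lemma 1(b), the corresponding perturbed flight would avoid the walls of the other channels, even if it starts near a vertex. It would then hit a wall of the same channel, contrary to the maximality of $P$.

If the string is long, Lemma 2(c) gives (i). If it is short, we have (iii).

**Case 2: $b_*=w/2$.** We first show that $b\to w/2$ uniformly along $P$. Suppose not. Since $b$ moves in steps of size $O(\gamma)$, we could choose another collision of $P$ that falls under Case 1. Then $P$ would have boundedly many collisions, and $b$ would vary by $O(\gamma)$ in total. This is a contradiction.

Hence the matrices $R$ converge, uniformly along $P$, to $T_{e_j}(\sigma)$ with $\sigma=w/\sqrt{1-w^2/4}$. So the edge $\psi=\eta/2$ of $D_j$ is mapped into the interior of $D_j$.

For the edge $\psi=0$ we use the factorization in (8).

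- The tangent line makes an angle $O(\gamma)$ with $e_j$. So $T_t(2\cot\theta)$ turns this edge by $O(\gamma^2)$.
- The vector $v^+$ is uniformly transversal to $e_j$. So the negative shear along $v^+$ turns the edge counterclockwise, by an angle between a positive multiple of $\gamma^{3/2}$ and $O(\gamma)$.
- The following flight turns it by $O(\gamma^2)$.

Thus each collision, with or without the following flight, maps $D_j$ into its interior. If $P$ is infinite, we have (ii).

Fix $n_0$ such that $T_{e_j}(n_0\sigma)$ maps $C_j^{\rm in}$ into the interior of $D_j$. If $P$ is finite and has at least $n_0$ collisions, it is strong. If it has fewer, the argument of Case 1 shows that it converges to a finite complete string with $g=0$. Such a string is short, and we have (iii).

**Case 3: $b_*=w-1$.** Collisions with the lower wall have $\cos\theta\to w-1$, and those with the upper wall have $\theta\to0$. An upper collision moves the centre by $o(1)$. After it the trajectory bends away from that wall, so two upper collisions are separated by a lower one. The particle therefore follows a skipping trajectory up to $o(1)$. It has boundedly many collisions in the channel, and $b=w-1+o(1)$ throughout.

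Its horizontal velocity in the channel is at most $-\frac12+o(1)$, so it can cross the legs in one direction only. It enters through one leg, leaves through the other, and cannot come back before a collision in another channel. Hence $P$ consists of exactly one crossing of the whole channel.

If $P$ has no upper collision, Proposition 1 and Lemma 2(c) show that it is strong. Assume now that it has one.

Before the first upper collision, the derivative converges to a finite shear along $e_j$. So at that collision the image of $C_j^{\rm in}$ consists of directions $(X,1)$ with $X$ bounded, in the basis $(t,it)$.

At an upper collision all entries of $R$ are positive. The diagonal entries tend to 1, the upper right entry tends to $+\infty$, and the lower left entry tends to 0. Let $\psi_t=O(\gamma)$ be the angle from $e_j$ to the tangent line. Just after the first upper collision, all directions in the image cone satisfy

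$$\psi_t<\psi,\qquad \psi=o(1). \tag{11}$$

At a lower collision $R$ converges to a finite shear along $e_j$, so $\psi$ remains $o(1)$. Both shears in (8) are negative there, so $\psi$ does not decrease. Consequently $\psi$ decreases by at most $O(\gamma^2)$ between two upper collisions.

The particle moves along the upper wall in the direction of $t$, and successive upper collisions are a distance bounded away from zero apart. The Euclidean curvature of the wall is at most $-\gamma^{3/2}+O(\gamma^2)$. So between these collisions $\psi_t$ decreases by at least a positive multiple of $\gamma^{3/2}$.

At the next upper collision the cone therefore lies in the positive quadrant of the basis $(t,it)$, and the form of $R$ gives (11) again. By induction, $\psi=o(1)$ at the end of $P$. Thus $P$ is strong.

**Case 4: $b_*=-1$.** The particle skips along the lower wall at a small angle $\vartheta=\pi-\theta\to0$. We measure $l$ in the direction of motion, which changes only signs in (6) and (7). We need a uniform version of the expansion in [BK, §5.2].

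Let $\rho(l,\vartheta,s)$ be the signed distance to the wall after flight time $s$, and write $\rho=s\tilde\rho$. The function $\tilde\rho$ is of class $C^3$, and

$$\tilde\rho(l,\vartheta,0)=\sin\vartheta,\qquad \partial_s\tilde\rho(l,0,0)=-\tfrac12(1+\kappa).$$

The implicit function theorem gives the flight time $s(l,\vartheta)$. The next angle satisfies $\sin\vartheta'=-\partial_s\rho=\vartheta+O(\vartheta^2)$.

On a fixed neighbourhood of $\vartheta=0$, the map $(l,\vartheta)\mapsto(l',\vartheta')$ converges in $C^3$ to the map $(l+2\sin\vartheta,\vartheta)$ of a straight wall in the plane. Hence

$$l'=l+2\sin\vartheta+\vartheta A(l,\vartheta),\qquad \vartheta'=\vartheta+\vartheta^2B(l,\vartheta),$$

where $A,B\to0$ in $C^1$.

Put $\zeta=\log\vartheta$. Then $\zeta'-\zeta=o(l'-l)$, so $\vartheta$ changes only by a factor $1+o(1)$ along the whole wall. As in Case 3, $P$ is exactly one crossing of the channel. Thus $\sum2\vartheta_k\to\ell$, where $\ell$ is the length of the corresponding wall of $Q$.

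In the coordinates $(l,\zeta)$, the $k$-th step has the derivative

$$I+2\vartheta_k\left[\begin{pmatrix}0&1\\0&0\end{pmatrix}+o(1)\right],$$

uniformly in $k$. Since $\sum\vartheta_k$ is bounded, the product of these matrices converges to $\begin{pmatrix}1&\ell\\0&1\end{pmatrix}$.

Take a vector of $C_j^{\rm in}$ and write it as $(X,1)$ in the basis $(t,it)$, with $X$ bounded. By (7), at the first collision

$$\delta l=O(\vartheta^{-1}),\qquad |\delta\zeta|=(1+o(1))\,\vartheta^{-2}.$$

At the last collision we therefore have

$$|\delta l|=(\ell+o(1))\,\vartheta^{-2},\qquad \delta\theta=O(\vartheta^{-1}).$$

By (6), the outgoing vector has a component of size $(\ell+o(1))\vartheta^{-2}$ along $t$ and a component $O(\vartheta^{-1})$ along $it$. Its direction tends to that of $e_j$, uniformly over the cone. So $P$ is strong. $\square$
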